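\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{bern}{Bernstein Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\title{The affine Plateau problem at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete convex hypersurfaces in $\R^{n+1}$ of constant negative affine mean curvature. For $2\le n\le 9$ we determine their possible asymptotic domains: they are the convex domains which contain no line and whose boundaries are ruled by half-lines. The case of a cone is the theorem of Cheng and Yau on hyperbolic affine spheres. We prove uniqueness for polyhedral domains and, among affine complete hypersurfaces, for generic domains.
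\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with complete convex hypersurfaces of constant affine mean curvature. Here the boundary in the affine Plateau problem of Trudinger and Wang \cite{TW05} has receded to infinity, and the prescribed boundary and tangent planes are replaced by a convex domain. In dimensions up to nine we solve this problem for every domain for which a solution could exist.

Let $n\ge2$ and $\theta=1/(n+2)$. A locally uniformly convex hypersurface $M\subset\R^{n+1}$ with Gauss curvature $\kappa$ carries the \emph{affine metric} $g=\kappa^{-\theta}I\!I$, with area element $dA=\kappa^\theta dS$. Where $M$ is the graph of a convex function $u$, its \emph{affine mean curvature} is
\begin{equation}\label{H}
H=-\frac1{n+1}L[u],\qquad L[u]=U^{ij}w_{ij},\qquad w=[\det D^2u]^{-(n+1)\theta},
\end{equation}
where $[U^{ij}]$ is the cofactor matrix of $D^2u$. We call $M$ \emph{complete} if it bounds a closed convex set $E$. For connected $M$ this is equivalent to Euclidean completeness \cite{vH}. We call $M$ \emph{affine complete} if also $g$ is complete. In fact completeness of $g$ implies Euclidean completeness \cite{TW02}.

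If $H$ is a positive constant, a complete $M$ is an ellipsoid; see \cite{LSZH,Si}. The case $H=0$ is the affine Bernstein problem. It was solved for $n=2$ by Trudinger and Wang \cite{TW00} and for $3\le n\le9$ in \cite{O1}, in the following form.

\begin{bern}
Let $2\le n\le9$, and let $u$ be a smooth solution of $L[u]=0$, with $D^2u>0$, in a convex domain $\Omega\subset\R^n$. If the graph of $u$ is complete in the induced Euclidean metric, then $\Omega=\R^n$ and $u$ is a quadratic polynomial.
\end{bern}

This fails when $n=10$ \cite{O2}. There remains the case of negative $H$, where we may take $H=-1$ by scaling, and where there are many solutions; see \cite{Si}. The main known family consists of the hyperbolic affine spheres. As conjectured by Calabi \cite{Cal} and proved by Cheng and Yau \cite{CY77,CY86}, they correspond to the convex cones containing no line.

To formulate the general problem, let $E$ be an unbounded closed convex set with interior points, and let $\rec E$ be its recession cone. The \emph{asymptotic domain} of $M=\p E$ is
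\[
D(E)=\{y\mid \text{for every } e\in\rec E\setminus\{0\},\ y+te\in\inte E\text{ for some }t\ge0\}.
\]
For a hyperboloid this is the asymptotic cone, and for a paraboloid it is the whole space. A nonempty open convex set $D$ is a \emph{regular domain} if it contains no line and every point of $\p D$ is the origin of a half-line contained in $\p D$. Examples are the cones above, the proper regular domains of Minkowski and affine geometry \cite{NS}, and polyhedra such as $\{x_3>|x_1|,\ x_3>|x_2|+1\}$. We measure depth in $D$ by the Macbeath function \cite{Mac}
\[
V_D(y)=|D\cap(2y-D)|.
\]
Our main result is the following (Theorems \ref{nec} and \ref{exist}).

\begin{main}
Let $2\le n\le9$. A set $D\subset\R^{n+1}$ is the asymptotic domain of a smooth, complete, locally uniformly convex hypersurface $M$ with $H=-1$ if and only if $D$ is a regular domain. Moreover $M$ can be chosen affine complete, with $C^{-1}\le V_D\le C$ on $M$, where $C$ depends only on $n$.
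\end{main}

No smoothness or strict convexity is required of $D$ or of its recession cone. The closest earlier results concern constant affine \emph{Gauss} curvature, where the problem reduces to Monge--Amp\`ere equations. Li, Simon and Chen \cite{LSC} solved it for smooth data in all dimensions. Nie and Seppi \cite{NS} solved it for regular domains in $\R^3$, under a condition on the cone. For rough data the solutions of such Monge--Amp\`ere problems can be singular once $n\ge3$; see \cite{BF,NS}.

The equation $H=-1$ is of fourth order, and we have no comparison principle for it. We can nevertheless prove uniqueness on a dense set of domains (Theorems \ref{uniq} and \ref{gen}). The regular domains are topologized by local convergence of their closures.

\begin{main}
Let $2\le n\le9$. Every polyhedral regular domain is the asymptotic domain of exactly one smooth, complete, locally uniformly convex hypersurface with $H=-1$. Every domain in a dense $G_\delta$ set of regular domains is the asymptotic domain of exactly one such hypersurface which is affine complete.
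\end{main}

We have not proved uniqueness for every regular domain, so the classification of complete solutions is not finished.

Both theorems rest on a universal estimate (Theorem \ref{round}), which is the only place where the dimension restriction enters.

\begin{main}
Let $2\le n\le9$, and let $M$ be noncompact and affine complete with $|H|\le1$. Then every cap of volume less than a constant $\tau(n)>0$ is, after an affine transformation, $C^3$ close to a cap of a paraboloid. In particular the cubic form of $M$ is bounded in terms of $n$.
\end{main}

In Section 2 we show that the asymptotic domain of a solution is regular, in all dimensions. In Section 3 we deduce Theorem C from the Bernstein Theorem by a blow-up argument. Since this estimate is not local, we cannot approximate by boundary value problems. Instead we construct in Section 4 periodic graphs with $H=-1$ inside a given periodic convex set and $H=1$ outside it. The use of a penalty comes from \cite[\S6]{TW05}, but ours stays bounded. Periodic problems were studied for Abreu's equation by Feng and Sz\'ekelyhidi \cite{FS}. In Section 5 we show that a bounded penalty already holds the graph at bounded affine distance from the obstacle, and pass to the limit. Uniqueness is proved in Section 6, from the concavity of the affine area and a weighted Poincar\'e inequality. We end with some remarks and open questions.

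\section{The asymptotic domain}

A complete, locally uniformly convex hypersurface will be called \emph{admissible} if it is of class $W^{4,p}_{loc}$ for all $p<\infty$ and $H$ is locally bounded. It is then $C^3$, and it is smooth where $H$ is constant. If $E$ is unbounded, $M$ is a graph in any direction $e\in\rec E\setminus\{0\}$.

Let $\nu$ be the inner unit normal multiplied by $\kappa^{-\theta}$. For $y\in\R^{n+1}$ put $\rho_y(z)=\nu(z)\cdot(y-z)$. We use three classical facts \cite{LSZH}. First,
\begin{equation}\label{rho}
\Delta_g\rho_y=n-H\rho_y .
\end{equation}
Second, an affine map $T$ multiplies $g$ by $|\det T|^{2\theta}$ and $H$ by $|\det T|^{-2\theta}$. Third, by the affine isoperimetric inequality, for any convex body $Q$,
\begin{equation}\label{iso}
A(M\cap Q)\le C(n)|Q|^{n\theta}.
\end{equation}

We write $E_j\to E$ when the distance functions converge locally uniformly. We use freely the elementary properties of this convergence, and John's lemma \cite{Sch}. Let $K$ be a convex set with interior points and no lines. By the Brunn--Minkowski inequality, $V_K^{1/(n+1)}$ is concave in $K$. If $K_j\to K$, then $V_{K_j}\to V_K$ in $\inte K$. If $B_r(y)\subset K$ and $e\in\rec K$, then $B_r(y)+[0,2t]e$ lies in $K$ and is symmetric about $y+te$. Hence
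\begin{equation}\label{grow}
V_K(y+te)\ge c(n)\,r^n t\,|e| .
\end{equation}

On a graph set $\sigma^{ij}=wU^{ij}=(\det D^2u)^\theta u^{ij}$, where $[u^{ij}]=(D^2u)^{-1}$. Since $U^{ij}$ is divergence free, $L[u]=\p_{ij}\sigma^{ij}$. The next lemma is a form of \cite[(6.6)]{TW05}.

\begin{lemma}\label{test}
If $\phi$ is $C^2$ and $\{\phi\ge0\}$ is compact in the domain of $u$, then
\[
\int_{\{\phi>0\}}\sigma^{ij}\phi_{ij}\,dx\le\int_{\{\phi>0\}}\phi\,L[u]\,dx .
\]
\end{lemma}

\begin{proof}
If $\beta$ is smooth, convex and zero on $(-\infty,0]$, then $\int\beta(\phi)L[u]\ge\int\beta'(\phi)\sigma^{ij}\phi_{ij}$. Let $\beta(t)\to\max(t,0)$.
\end{proof}

\begin{theorem}\label{nec}
Let $n\ge2$, and let $M=\p E$ be admissible with $H=-1$. Then $E$ is unbounded, $D=D(E)$ is a regular domain containing $E$, and $\rec D=\rec E$. Moreover
\begin{gather}
\rho_y\ge-n\quad\text{on $M$, for all }y\in\ol D,\label{low}\\
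\{y\in D\mid V_D(y)>N\}\subset E,\label{deep}
\end{gather}
where $N$ depends only on $n$.
\end{theorem}

\begin{proof}
For $y\in\inte E$ we have $\Delta_g\rho_y=n+\rho_y>0$, so $M$ is not compact. It follows from the definition that $D$ is convex, open, and invariant under addition of $\rec E$. It contains $E$ because $M$ contains no segment.

Let $y\in D$. If $\rho_y(z)\le0$, the segment $[y,z]$ misses $\inte E$. If such points $z$ were unbounded, a limit of these segments would be a half-line from $y$, with direction in $\rec E$, missing $\inte E$. Hence $\{\rho_y\le0\}$ is compact. At a negative minimum of $\rho_y$, \eqref{rho} gives $n+\rho_y\ge0$, and \eqref{low} follows.

By \eqref{low}, every $e\in\rec D$ satisfies $\nu\cdot e\ge0$ on $M$. So $\rec D=\rec E$, and $D$ contains no line. If $y\in\p D$, some half-line $y+te$ with $e\in\rec E$ misses $\inte E$. It then misses $D$ and lies in $\ol D$, so it lies in $\p D$. Thus $D$ is regular.

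For \eqref{deep}, let $y\in D\setminus E$. There is a closed ellipsoid $B$ centred at $0$ with $y+2B\subset\ol D$ and $|B|\ge c(n)V_D(y)$. After a unimodular map, $B$ is a ball of radius $r$. Fix $e\in\rec E\setminus\{0\}$. The set $y+B$ is compact in $D$, so $y+te+B\subset E$ for large $t$. For the least such $t$, which is positive, the ball touches $M$ from inside at a point $z$. There $\kappa\le r^{-n}$, so $|\nu|\ge r^{n\theta}$. The point $q=2z-(y+te)$ lies in $\ol D$, and $\rho_q(z)=-r|\nu|$. By \eqref{low}, $r^{1+n\theta}\le n$. Hence $V_D(y)\le N$.
\end{proof}

Conversely, the domain can be recognized from \eqref{deep}.

\begin{lemma}\label{recog}
Let $D$ be a regular domain, and $E$ a closed convex set with $\{V_D>N\}\subset E\subset\ol D$ for some $N$. Then $\rec E=\rec D$. If $\p E$ contains no half-line, then $E\subset D$ and $D(E)=D$.
\end{lemma}

\begin{proof}
By \eqref{grow}, every half-line from a point of $D$ with direction in $\rec D$ eventually stays in $\inte E$. So $\rec E=\rec D$ and $D\subset D(E)$. Let $y\in\p D$. A half-line from $y$ in $\p D$ has direction in $\rec E$ and misses $\inte E$. Therefore $y\notin D(E)$, and $D(E)=D$ by convexity. If $y$ were in $E$, this half-line would lie in $\p E$.
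\end{proof}

\section{A curvature estimate}

In this section all convex sets $E$ are unbounded. A \emph{cap} of $E$ is a bounded set $Q=E\cap\{\ell\le0\}$ with interior points, where $\ell$ is affine. If $E_j\to E$, then $E_j\cap\{\ell\le0\}\to Q$ in the Hausdorff metric. If $M=\p E$ is admissible, the \emph{tip} of $Q$ is the point where $\ell$ is least. For $z\in M$ and $t>0$ there is a unique cap $Q(z,t)$ with tip $z$ and volume $t$.

We call a cap $Q$ \emph{round} if an affine map, its \emph{normalization}, brings it into the following position. We have $Q=E\cap\{x_{n+1}\le1\}$, and $M$ contains the graph of a function $u$ on $B_2\subset\R^n$ with
\[
u(0)=0,\qquad Du(0)=0,\qquad \sup_{B_2}\big|D^k\big(u-\tfrac12|x|^2\big)\big|\le\tfrac1{100}\quad(0\le k\le3).
\]
In this position the tangent planes of the graph give
\begin{equation}\label{cone}
E\subset\{x_{n+1}\ge|x|-1\},\qquad \rec E\subset\{x_{n+1}\ge|x|\}.
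\end{equation}
Round caps have the following properties, with constants depending only on $n$.

\begin{itemize}
\item[(a)] $M\cap Q$ has affine diameter at most $C|Q|^\theta$, and contains the affine ball of radius $c|Q|^\theta$ about the tip.
\item[(b)] In normalized position, $D(E)$ contains the ball of radius $1/10$ about the tip.
\item[(c)] A cap which contains the tip of $Q$ and has volume at most $c_0|Q|$ is contained in $Q$.
\end{itemize}

Property (a) follows by scaling, and (b) from \eqref{cone}. For (c), a cap containing the tip and a point outside $Q$ contains a point $q$ with $q_{n+1}=1$. The point $q/2$ is at a definite distance from $M$, so the cap contains half of a ball of definite size.

\begin{lemma}\label{conv}
Let $M_j=\p E_j$ be admissible with $|H_j|\le\Lambda$, and let $E_j\to E$. Suppose round caps $Q_j$ of $E_j$ converge to a cap $Q$ of $E$. Then near $Q\cap\p E$ the convergence $M_j\to\p E$ holds in $C^3$ and weakly in $W^{4,p}$, and $Q$ is round.
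\end{lemma}

\begin{proof}
The normalizations of $Q_j$ and their inverses are bounded, so we may assume they converge. The corresponding functions $u_j$ are bounded in $C^3(B_2)$, and $L[u_j]$ is bounded. Linear theory \cite{GT}, applied to \eqref{H}, bounds $w_j$ in $W^{2,p}_{loc}(B_2)$. Applied to the differentiated equation $\det D^2u_j=w_j^{-(n+2)/(n+1)}$, it bounds $u_j$ in $W^{4,p}_{loc}(B_2)$.
\end{proof}

\begin{lemma}\label{small}
Let $E$ have interior points and contain no line. For every $z\in\p E$ there are caps $E\cap\{\ell\le0\}$ of arbitrarily small volume with $\ell(z)<0$.
\end{lemma}

\begin{proof}
Choose an affine function $\ell_0>0$ on $E$ with bounded sublevel sets in $E$. Choose a nonconstant affine $\ell_1\ge0$ on $E$ with $\ell_1(z)=0$. Take $\ell=\ell_1+\eps(\ell_0-\ell_0(z)-1)$ with $\eps$ small.
\end{proof}

\begin{theorem}\label{round}
Let $2\le n\le9$. There is $\tau=\tau(n)>0$ such that, if $M$ is admissible, noncompact and affine complete with $|H|\le1$, then every cap of volume less than $\tau$ is round.
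\end{theorem}

\begin{proof}
Suppose that such hypersurfaces $M_j$ have non-round caps with volumes tending to zero. Let $d_j$ be the affine distance on $M_j$. Let $t_j(z)$ be the supremum of those $t\le1$ for which $Q(z,s)$ is round for all $s<t$. Since $M_j$ is $C^3$ and locally uniformly convex, parabolic rescaling shows that $t_j$ has a positive lower bound on compact sets.

Start from the tip of the given cap. As long as possible, replace the current point $z$ by a point $z'$ with $d_j(z,z')\le j\,t_j(z)^\theta$ and $t_j(z')<\frac12t_j(z)$. The lengths of the steps are summable and $d_j$ is complete, so the process stops at some point $z_j$. Choose a non-round cap $Q_j$ with tip $z_j$ and volume between $t_j(z_j)$ and $2t_j(z_j)$.

Apply an affine map so that $|Q_j|=1$ and $Q_j$ lies between two fixed balls. Now $\sup|H_j|\to0$. Also every cap of volume less than $1/4$, with tip within affine distance $j/2$ of $z_j$, is round. Along a subsequence, $z_j$ converges, $E_j\to E$, and $Q_j$ converges to a cap $Q$ of $E$. In particular $E$ has interior points, contains no line, and is unbounded.

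We show that all of $\p E$ is smooth. Let $\Gamma$ be the set of limits of sequences $z_j'\in M_j$ with $d_j(z_j',z_j)$ bounded. It is not empty. By Lemma \ref{small}, $\p E$ is covered by the open sets $O=\p E\cap\{\ell<0\}$ for which $E\cap\{\ell\le0\}$ is a cap of volume less than $\min(c_0,1)/8$. Suppose such a set $O$ contains a point $\lim z_j'$ of $\Gamma$. For large $j$, the cap $Q(z_j',1/8)$ is round, and by (c) it contains $Q_j'=E_j\cap\{\ell\le0\}$. By (a), all points of $M_j\cap Q_j'$ are at bounded distance from $z_j$. Hence $O\subset\Gamma$, and $Q_j'$ is round for large $j$. Since $\p E$ is connected, $\Gamma=\p E$.

Lemma \ref{conv} now applies near every point. So $\p E$ is admissible with $H=0$, and $M_j\to\p E$ in $C^3_{loc}$. By the Bernstein Theorem, $\p E$ is an elliptic paraboloid. Each of its caps has a normalization with $u=\frac12|x|^2$. Therefore $Q_j$ is round for large $j$, a contradiction.
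\end{proof}

\begin{theorem}\label{comp}
Let $M_j=\p E_j$ be as in Theorem \ref{round}, and let $E_j\to E$, where $E$ has interior points and contains no line. Then $M=\p E$ is admissible and affine complete, $M_j\to M$ in $C^3_{loc}$, and $H_j\to H$ weakly.
\end{theorem}

\begin{proof}
By Theorem \ref{round} and Lemma \ref{conv}, every cap of $E$ of volume less than $\tau$ is round. By Lemma \ref{small}, these caps give admissibility and convergence near every point. By (a), the closed affine balls of a fixed radius are compact. So $g$ is complete.
\end{proof}

\section{The periodic problem}

Fix $\lambda>0$ and a lattice $a\mathbf Z^n$. We call a convex function $v$ on $\R^n$ \emph{periodic} if $v-\frac\lambda2|x|^2$ is invariant under the lattice. Its graph is then invariant, with compact quotient, under a group of unimodular affine maps. In particular an admissible periodic graph is affine complete.

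We need two regularity results. Caffarelli \cite{Caf} proved that if a convex function satisfies $C^{-1}\le\det D^2u\le C$ in the sense of Aleksandrov, then a contact set with a supporting plane is either a point or has no extreme point in the interior of the domain. Trudinger and Wang \cite[Theorems 4.1, 4.2]{TW05} proved interior estimates for locally uniformly convex $C^4$ solutions of $L[u]=f$. They bound $u$ in $W^{4,p}$ in terms of $\sup|f|$, the $C^1$ norm of $u$ and its modulus of convexity, and in $C^{4,\beta}$ if also $f$ is bounded in $C^\beta$.

\begin{theorem}\label{per}
Let $n\ge2$, and let $v$ be a periodic convex function. There is a periodic convex function $u$ whose graph is admissible and satisfies
\begin{equation}\label{sign}
|H|\le1,\qquad H=-1\ \text{ in }\{u>v\},\qquad H=1\ \text{ in }\{u<v\}.
\end{equation}
\end{theorem}

\begin{proof}
Put $v_t=(1-t)\frac\lambda2|x|^2+tv$. For $\eps>0$ and $0\le t\le1$ consider
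\begin{equation}\label{pen}
L[u]=(n+1)\tanh\frac{u-v_t}\eps,\qquad u=\frac\lambda2|x|^2+\phi,\qquad D^2u>0,
\end{equation}
for $\phi\in C^{4,\beta}(\R^n/a\mathbf Z^n)$. When $t=0$, $\phi=0$ is a solution.

The linearization of $L$ is elliptic, with principal part a negative multiple of $(u^{ij}\p_{ij})^2$. With $Y=(D^2u)^{-1}D^2\eta$, we have on the torus
\[
\int\eta\,L'[u]\eta=\int(\det D^2u)^\theta\big(\theta(\tr Y)^2-\tr Y^2\big)\le0 .
\]
The right side of \eqref{pen} has positive derivative in $u$. So the linearized equation is injective and of index zero, and the set of $t$ for which \eqref{pen} is solvable is open.

Next we obtain estimates independent of $t$ and $\eps$, following the method of \cite[\S\S4, 5]{TW05}. Convexity and periodicity bound $|D\phi|$. Since $L[u]$ has mean zero, $u=v_t$ at some point, and so $\phi$ is bounded. Write $d=\det D^2u$. At a maximum of $\log w-b\phi$, where $b>0$ is a constant,
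\[
0\ge d^{-\theta}L[u]-b^2u^{ij}\phi_i\phi_j+b\Big(\lambda\sum u^{ii}-n\Big).
\]
Take $b\sup|D\phi|^2\le\lambda/2$. Then $nd^{-1/n}\le\sum u^{ii}\le C(1+d^{-\theta})$ at this point. As $\theta<1/n$, we obtain $d\ge c>0$ there, and hence everywhere with a smaller $c$.

The Legendre transform of $u$ is $u^*=\frac1{2\lambda}|p|^2+\phi^*$, where $\phi^*$ is periodic and bounded in $C^1$. As a function of $p=Du$, $w^*=d^\theta$ satisfies $(u^*)^{ij}w^*_{ij}=H$, by \cite[(7.4)]{TW05}. At a maximum of $\log w^*-b\phi^*$ with $b$ small, the same computation gives
\[
nd^{1/n}\le\sum(u^*)^{ii}\le C(1+d^{-\theta}).
\]
Hence $d\le C$ everywhere.

The periodic convex functions with these bounds form a compact family. Their contact sets are compact, so they are strictly convex by \cite{Caf}. They therefore have a common modulus of convexity. We obtain $W^{4,p}$ estimates independent of $t$ and $\eps$, and $C^{4,\beta}$ estimates for all $\beta<1$ independent of $t$. Thus \eqref{pen} is solvable for $t=1$. Letting $\eps\to0$ along a subsequence gives \eqref{sign}.
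\end{proof}

\section{Existence}

In the next two lemmas $E$ and $K$ are the epigraphs of the functions $u$ and $v$ in Theorem \ref{per}, and $M=\p E$. The constants do not depend on $v$, on $\lambda$ or on the lattice.

\begin{lemma}\label{outer}
An open half-space disjoint from $K$ meets $E$ in a set of volume at most $C(n)$.
\end{lemma}

\begin{proof}
The half-space is $\{x_{n+1}<\ell(x)\}$, with $\ell\le v$. The set $\{u\le\ell\}$ is compact, and $L[u]=-(n+1)$ in $\{u<\ell\}$. Let $Q$ be the corresponding cap. Lemma \ref{test} with $\phi=\ell-u$, together with \eqref{iso}, gives
\[
(n+1)|Q|\le nA(M\cap Q)\le C|Q|^{n\theta}.
\]
Since $n\theta<1$, the lemma follows.
\end{proof}

\begin{lemma}\label{inner}
There is $N=N(n)$ such that $\{y\in K\mid V_K(y)>N\}\subset E$.
\end{lemma}

\begin{proof}
Extend $V_K$ by zero outside $K$. By periodicity, $N_0=\sup_MV_K$ is finite. The convex set $\{V_K>N_0\}$ misses $M$, and by \eqref{grow} it meets $E$. So it lies in $E$, and we need only bound $N_0$.

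Suppose there are pairs $E_j,K_j$ with $N_{0,j}\to\infty$. Choose $z_j\in M_j$ with $V_{K_j}(z_j)\ge N_{0,j}/2$. Apply an affine map $T_j$ taking $z_j$ to $0$, after which
\[
B_1\subset K_j\cap(-K_j)\subset B_{n+1}.
\]
Then $\det T_j\to0$. Put $\Lambda_j=|\det T_j|^{-2\theta}\to\infty$. In the new coordinates $|H|\le\Lambda_j$ on $M_j$, and $H=-\Lambda_j$ on $M_j\cap\inte K_j$.

Pass to limits $K_j\to K_\infty$ and $E_j\to E_\infty$. The set $K_\infty$ contains $B_1$ and a half-line, but no line. Moreover
\begin{equation}\label{sand}
\{V_{K_\infty}>C\}\subset E_\infty\subset K_\infty .
\end{equation}
The first inclusion is inherited from $E_j$, and it shows that $E_\infty$ has interior points. If the second failed, a supporting hyperplane of $K_j$ would cut a volume bounded below from $E_j$. By Lemma \ref{outer}, this volume is at most $C|\det T_j|$.

Since $0\in\p E_\infty$, we can fix $y\in\inte K_\infty\setminus E_\infty$. The sets $W_j=\{z\in M_j\mid\rho_y(z)\le0\}$ are uniformly bounded for large $j$. Otherwise, as in Theorem \ref{nec}, some half-line from $y$ with direction in $\rec E_\infty$ would miss $\inte E_\infty$, contrary to \eqref{grow} and \eqref{sand}. So $A(W_j)\le C$ by \eqref{iso}.

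Multiply \eqref{rho} by $\min(1,\max(-\rho_y,0)/\eps)$, integrate by parts and let $\eps\to0$. We obtain
\begin{equation}\label{flux}
\int_{W_j}(-H)|\rho_y|\,dA\le nA(W_j)\le C .
\end{equation}
Let $G_j$ be the union of the segments from $y$ to $W_j$, and let $\pi_j:G_j\to W_j$ be the radial projection from $y$. The measure $|\rho_y|\,dA$ is $n+1$ times the cone volume with vertex $y$. So \eqref{flux} says that
\begin{equation}\label{flux2}
\int_{G_j}\frac{-H(\pi_j(q))}{\Lambda_j}\,dq\le\frac C{\Lambda_j}.
\end{equation}

For almost every $q$, the half-line from $y$ through $q$ either misses $E_\infty$ or meets its interior. In the first case $q\notin G_j$ for large $j$. In the second case, the first point of the half-line in $E_j$ converges to its first point in $E_\infty$. That point lies between $y$ and a point of $\inte E_\infty$, hence in $\inte K_\infty$. So the integrand in \eqref{flux2} is eventually $1$, if $q$ precedes that point, and $q$ is eventually outside $G_j$ if it lies beyond. The integrand is bounded by $1$ in absolute value. By dominated convergence the left side of \eqref{flux2} has a positive limit, a contradiction.
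\end{proof}

\begin{theorem}\label{exist}
Let $2\le n\le9$. Every regular domain $D$ is the asymptotic domain of a smooth, affine complete hypersurface $M$ with $H=-1$. On any such hypersurface, $C^{-1}\le V_D\le C$ with $C=C(n)$.
\end{theorem}

\begin{proof}
Take a direction in $\rec D$ as the upward vertical. Then $\ol D$ is the epigraph of the supremum of a sequence of affine functions $\ell_1,\ell_2,\dots$. Let $f_j=\max_{i\le j}\ell_i$, let $\lambda_j$ exceed its Lipschitz constant, and put
\[
v_j(x)=\sup_{k\in4j\mathbf Z^n}\Big\{f_j(x-k)+\lambda_j\Big(k\cdot x-\frac12|k|^2\Big)\Big\}.
\]
This is a periodic convex function. If $|x|\le j$ and $k\ne0$, then $k\cdot x-\frac12|k|^2\le-|k|$. Hence $v_j=f_j$ in $B_j$, and the epigraphs $K_j$ of $v_j$ converge to $\ol D$.

Let $E_j$ be the epigraph of the solution given by Theorem \ref{per} for $v_j$. By Lemma \ref{inner}, a subsequence converges to a closed convex set $E\supset\{V_D>N\}$. By \eqref{grow}, $\rec D\subset\rec E$.

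We claim that $E\subset\ol D$. If not, $\inte E$ contains a point $z\in\p D$, and we may choose $z$ so that $D$ has a unique supporting hyperplane $P$ there. Then $P$ is a limit of supporting hyperplanes of $K_j$. By Lemma \ref{outer}, the part of $E$ beyond $P$ has finite volume. On the other hand $D$ is regular, so a half-line from $z$ lies in $\p D$. By uniqueness it lies in $P$. The part of $E$ beyond $P$ has interior points and is invariant under translation along this half-line. Its volume is therefore infinite, and the claim follows.

In particular $E$ contains no line. By Theorem \ref{comp}, $M=\p E$ is admissible and affine complete, and $M_j\to M$ in $C^3_{loc}$. By Lemma \ref{recog}, $D(E)=D$ and $M\subset D$. Near any point of $M$ we therefore have $M_j\subset\inte K_j$ for large $j$. Hence $H=-1$, and $M$ is smooth.

The upper bound for $V_D$ follows from \eqref{deep}. The lower bound follows from Theorem \ref{round} and property (b).
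\end{proof}

Theorems \ref{nec} and \ref{exist} prove Theorem A.

\section{Uniqueness}

Throughout this section $2\le n\le9$. Let $M_0=\p E_0$ be affine complete with $H=-1$, and let $D=D(E_0)$. We denote its affine balls by $B(z,r)$ and put
\[
\mathcal V(r)=\sup_{z\in M_0}A(B(z,r)).
\]
Take a direction in $\rec D$ as the upward vertical. Then $M_0$ is the graph of a function $u_0$ over the projection $\Omega$ of $D$. We identify functions on $\Omega$ with functions on $M_0$.

Let $z\in M_0$, and normalize the round cap $Q(z,\tau/2)$. By \eqref{cone}, the original vertical direction is uniformly transversal to $M_0$ near $z$. A further affine map, controlled by $n$, gives \emph{adapted coordinates} at $z$. They differ from the original ones by a unimodular map preserving the upward vertical direction. In them $z=0$, $Du_0(0)=0$, and
\begin{gather}
C^{-1}I\le D^2u_0\le CI,\qquad |D^ku_0|\le C_k\qquad\text{in }B_4\subset\Omega,\label{ad1}\\
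\{|x|+|x_{n+1}|<c\}\subset D\subset\{x_{n+1}\ge c|x|-C\}.\label{ad2}
\end{gather}
Here we used Schauder estimates, property (b), and \eqref{low} at the points over $\p B_1$. Fix $r_0,r_1$, depending only on $n$, such that the graph over $B_1$ contains $B(z,r_0)$ and is contained in $B(z,r_1)$.

For a function $f$ on $\Omega$, put
\[
P[f]=h\,(|f|+|\nabla f|_g),\qquad h=(\det D^2u_0)^{-\theta}.
\]
If $f$ is transformed as a difference of heights, $P[f]$ is unchanged on passing to adapted coordinates. In these coordinates it is comparable with $|f|+|Df|$ in $B_3$.

The affine area is not strictly concave in the directions of affine functions. The next lemma controls those directions.

\begin{lemma}\label{expand}
There is $R_0$ with the following property. For every $z\in M_0$ and every affine function $\ell$ on $\R^n$, some $z'\in B(z,R_0)$ satisfies $P[\ell](z')\ge2P[\ell](z)$.
\end{lemma}

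\begin{proof}
If not, there are $z_k$ and $\ell_k$ with $P[\ell_k](z_k)=1$ and $P[\ell_k]\le2$ in $B(z_k,k)$. Pass to adapted coordinates at $z_k$ and take a limit, using Theorem \ref{comp}. We obtain an affine complete graph $M=\p E$ with $H=-1$, and an affine function $\ell\not\equiv0$ with $h|\ell|\le2$ on $M$.

Let $D'=D(E)$, and let $S_t$ be the shear $(x,x_{n+1})\mapsto(x,x_{n+1}+t\ell(x))$. By \eqref{ad2}, applied to $M$, there is $t_0>0$ such that $S_t(M)\subset D'$ for $|t|\le t_0$. Hence $S_t(E)\subset D'$. The linear parts of $S_t$ and $S_{-t}$ both map $\rec E=\rec D'$ into itself, so they preserve it.

Let $y\in S_t(D')=D(S_t(E))$. Every half-line from $y$ with direction in $\rec E$ meets $S_t(E)\subset D'$, and so it meets $\inte E$. Thus $S_t(D')\subset D'$ for $|t|\le t_0$, and by iteration for all $t$. So $D'$ contains a vertical line, contrary to Theorem \ref{nec}.
\end{proof}

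Using \eqref{ad1} and a partition of unity, choose a smooth function $d_*$ on $M_0$ which differs by a bounded amount from the distance to a fixed point, and whose first and second derivatives are bounded in adapted coordinates. Put
\[
\chi=e^{-\delta d_*},\qquad \Phi(t)=\frac{t^2}{1+t}.
\]
For a function $\eta$, let $|Y|$ be the Euclidean norm of the vector of eigenvalues of $Y=(D^2u_0)^{-1}D^2\eta$. As in Shnol's theorem in spectral theory, slow volume growth turns the absence of bounded null directions into a spectral gap.

\begin{lemma}\label{poin}
Suppose $\log\mathcal V(r)=o(r)$ as $r\to\infty$. Let $\eta\in C^2(\Omega)$ have $P[\eta]$ bounded. Then for all small $\delta>0$, with $C$ independent of $\delta$,
\[
\int_{M_0}\chi P[\eta]^2\,dA\le C\int_{M_0}\chi\,\Phi(|Y|)\,dA .
\]
\end{lemma}

\begin{proof}
The function $\Phi$ is convex and doubling. In adapted coordinates at $z$, the Poincar\'e inequality and Jensen's inequality give
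\[
\int_{B_1}\Phi(|D\eta-\ol{D\eta}|)\le C\int_{B_1}\Phi(|D^2\eta|),
\]
where the bar denotes the mean over $B_1$. Since $D\eta$ is bounded, the left side controls $\int_{B_1}|D\eta-\ol{D\eta}|^2$. Hence there is an affine function $\ell_z$ with
\begin{equation}\label{loc}
\int_{B(z,r_0)}P[\eta-\ell_z]^2\le C\int_{B(z,r_1)}\Phi(|Y|).
\end{equation}

For affine $\ell$, the values of $P[\ell]$ at any two points of $B(z,r_0)$ are comparable. We may therefore compare the functions $\ell_{z'}$ at points spaced $r_0/2$ apart along a minimizing geodesic. For $z'\in B(z,kR_0)$, with $s_k=kR_0+r_1$, this gives
\begin{equation}\label{chain}
\int_{B(z',r_0)}P[\eta-\ell_z]^2\le C_k\int_{B(z,s_k)}\Phi(|Y|).
\end{equation}
Applying Lemma \ref{expand} $k$ times, we find such a point $z'$ with $P[\ell_z](z)\le2^{-k}P[\ell_z](z')$. Combining this with \eqref{loc} and \eqref{chain},
\[
\int_{B(z,r_0)}P[\eta]^2\le C4^{-k}\int_{B(z,s_k)}P[\eta]^2+C_k\int_{B(z,s_k)}\Phi(|Y|),
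\]
where $C$ does not depend on $k$.

Multiply by $\chi(z)$ and integrate in $z$. If $\delta\le1/s_k$, the values of $\chi$ on any ball of radius $s_k$ are uniformly comparable. By Fubini's theorem,
\[
\int\chi P[\eta]^2\le C4^{-k}\mathcal V(s_k)\int\chi P[\eta]^2+C_k\int\chi\,\Phi(|Y|).
\]
The integral on the left is finite, and $4^{-k}\mathcal V(s_k)\to0$. Fixing $k$ large proves the lemma.
\end{proof}

\begin{theorem}\label{uniq}
Suppose $\log\mathcal V(r)=o(r)$. Then $M_0$ is the only smooth, complete, locally uniformly convex hypersurface with $H=-1$ and asymptotic domain $D$. The hypothesis holds whenever $D$ is polyhedral.
\end{theorem}

\begin{proof}
Let $M_1=\p E_1$ be another. We do not assume it is affine complete. By Theorem \ref{nec} it is the graph of a function $u_1$ over the same domain $\Omega$. Put $\eta=u_1-u_0$.

In adapted coordinates at any point, $E_1\subset D$ and \eqref{ad2} give $u_1(0)\ge-C$. By \eqref{ad2}, \eqref{grow}, and \eqref{deep} for $E_1$, we also have $u_1(0)\le C$. Thus $h|\eta|\le C$ on $M_0$. Since $u_1$ is convex, it follows that
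\begin{equation}\label{bdd}
P[\eta]\le C .
\end{equation}

Let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $I+Y=(D^2u_0)^{-1}D^2u_1$, and let $\Pi$ be their product. Define
\[
\Sigma=\Big(\sum_i(\Pi^\theta/\mu_i-1)^2\Big)^{1/2},\qquad
\mathcal B=\sum_i(1-\Pi^\theta/\mu_i)(\mu_i-1).
\]
Write $\sigma_0,\sigma_1$ for the matrices $\sigma$ of $u_0,u_1$. Then $\mathcal B\,dA=-(\sigma_1-\sigma_0)^{ij}\eta_{ij}\,dx$, and $|\sigma_1-\sigma_0|\le C\Sigma$ in adapted coordinates. We claim
\begin{equation}\label{coer}
\mathcal B\ge c\big(\Phi(|Y|)+\Phi(\Sigma)\big).
\end{equation}
Indeed, put $m=\sum\mu_i+\sum\Pi^\theta/\mu_i$. Then $\mathcal B=m-n-n\Pi^\theta$ and $\Pi^\theta\le m^{n\theta}$, so \eqref{coer} holds for large $m$. Since $n\theta<1$, the sets $\{m\le C\}$ are compact in $(0,\infty)^n$, and $\Pi^\theta$ has negative definite Hessian there. On these sets $\mathcal B\ge c|Y|^2$ and $\Sigma\le C|Y|$. This proves \eqref{coer}.

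We also need the local bound
\begin{equation}\label{L1}
\int_{B(z,r_0)}m\,dA\le C .
\end{equation}
In adapted coordinates $m\le C(\Delta u_1+\tr\sigma_1)$ in $B_1$, and $\int_{B_1}\Delta u_1\le C$ by convexity. Let $\tilde u=C_1+\frac c2\sqrt{1+|x|^2}$, with $c$ as in \eqref{ad2} and $C_1$ so large that $\tilde u>u_1$ in $B_1$. By \eqref{ad2}, the part of $M_1$ over $\{u_1\le\tilde u\}$ is compact and lies in a fixed ball. Lemma \ref{test} with $\phi=\tilde u-u_1$, together with \eqref{iso}, gives $\int_{B_1}\sigma_1^{ij}\tilde u_{ij}\le C$. This proves \eqref{L1}.

Now $\p_{ij}(\sigma_1-\sigma_0)^{ij}=0$. We test this equation with $\chi\eta$. This is justified by cutting off in $d_*$, in view of \eqref{bdd}, \eqref{L1} and the growth hypothesis, and all the integrals below are finite. We obtain
\[
\int\chi\mathcal B\,dA=\int(\sigma_1-\sigma_0)^{ij}(2\chi_i\eta_j+\eta\chi_{ij})\,dx\le C\delta\int\chi\,\Sigma\,P[\eta]\,dA .
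\]
By \eqref{bdd}, $\Sigma P[\eta]\le C(\Phi(\Sigma)+P[\eta]^2)$. So by Lemma \ref{poin} and \eqref{coer},
\[
\int\chi\mathcal B\,dA\le C\delta\int\chi\mathcal B\,dA .
\]
For small $\delta$ we conclude that $\mathcal B=0$. Then $Y=0$, and $\eta=0$ by Lemma \ref{poin}.

Finally let $D=\{\ell_1>0,\dots,\ell_q>0\}$. We use logarithmic coordinates, as in the Hilbert geometry of polytopes \cite{Be}. Define $F=(\log\ell_1,\dots,\log\ell_q)$ on $M_0$. By the first inclusion in \eqref{ad2}, $F$ is uniformly Lipschitz. Suppose $|F(z')-F(z)|\le\eps\le1$. Then both points $z\pm(z'-z)/(2\eps)$ lie in $\ol D$. By the second inclusion in \eqref{ad2}, $|z'|\le C\eps$ in adapted coordinates at $z$. For a fixed small $\eps$, the preimage of any set of diameter $\eps$ therefore has bounded area. Hence $\mathcal V(r)\le C(1+r)^q$.
\end{proof}

\begin{theorem}\label{gen}
The regular domains form a Baire space. Those which are the asymptotic domain of exactly one affine complete hypersurface with $H=-1$ form a dense $G_\delta$ subset.
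\end{theorem}

\begin{proof}
The nonempty closed convex sets form a locally compact metrizable space. Those with interior points and no lines form an open subset. In this subset regularity is a closed condition, because half-lines in the boundary subconverge to half-lines in the boundary. So the regular domains form a Baire space.

Let $\mathcal S(D)$ be the set of those $E$ for which $\p E$ is affine complete, $H=-1$ and $D(E)=D$. It is not empty, by Theorem \ref{exist}. Let $D_j\to D$ and $E_j\in\mathcal S(D_j)$. By \eqref{deep}, a subsequence converges to a set $E$ with $\{V_D>N\}\subset E\subset\ol D$. By Theorem \ref{comp} and Lemma \ref{recog}, $E\in\mathcal S(D)$. It follows that the sets $\{D\mid\operatorname{diam}\mathcal S(D)<1/k\}$ are open. By Theorem \ref{uniq} they contain every polyhedral regular domain.

It remains to see that these domains are dense. The closure of a regular domain $D$ is the intersection of countably many half-spaces, each bounded by the unique supporting hyperplane at some point of $\p D$. Each of these hyperplanes is parallel to a direction in $\rec D$. So the interiors of the finite intersections, once they contain no line, are regular domains, and they converge to $D$.
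\end{proof}

Theorems \ref{uniq} and \ref{gen} prove Theorem B.

\section{Final remarks}

\begin{remark}
Let $D$ be a cone with vertex $0$, and let $M$ be an affine complete solution. By \eqref{rho} and \eqref{low}, $f=\rho_0+n$ satisfies $\Delta_gf=f$ and $0\le f\le n$. By \eqref{ad1} the affine metric has bounded curvature, so the Omori--Yau maximum principle gives $f=0$. Thus $M$ is a hyperbolic affine sphere, and for $n\le9$ Theorem A contains the existence theorem of Cheng and Yau. When $D$ is not a cone, $M$ is not an affine sphere.
\end{remark}

\begin{remark}
The growth hypothesis in Theorem \ref{uniq} fails already for the hyperboloid. For a general regular domain, \eqref{bdd} shows that any complete solution is at bounded affine distance from the one constructed here. We do not know whether they coincide. Nor do we know whether the solutions with $H=-c$, $c>0$, foliate $D$.
\end{remark}

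\begin{remark}
Sections 2 and 4, and Lemmas \ref{outer} and \ref{inner}, hold in all dimensions. For $n\ge10$ the construction in Theorem \ref{exist} still gives a convex set between $\{V_D>N\}$ and $\ol D$, but Theorem \ref{round} is no longer available. The singular affine maximal graph of \cite[\S7]{TW00} suggests that this set may touch $\p D$ along a half-line. We have not proved that this happens.
\end{remark}

\end{document}
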